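# Charmonium mass shift in $\bar pA$ collisions from a dilepton sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport calculations predict a second, in-medium peak of the $\Psi(3686)$ in the dilepton spectrum of $\bar p+\mathrm{Au}$ collisions at 6–10 GeV. We propagate the charmonium amplitude with the same self-energy, but without the gradient expansion. We derive an exact sum rule that gives the ratio of the mass shift to the collisional width from the centroid of the spectrum and the nuclear transparency. It holds for any density profile and any size of the shift. For prompt production we extend it to a finite mass window and finite resolution, with a two-sided error bound. We also prove that, for prompt production and the parameters of the transport study, the $\Psi(3686)$ line has no second peak. The sum rule thus gives access to the shift, and to the gluon condensate behind it, where the distance between two peaks cannot be used.

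---

*Introduction.—* The gluon condensate $\langle\alpha_sG^2\rangle$ is one of the basic parameters of the QCD vacuum [1], and its change in nuclear matter is hard to access experimentally. A heavy quark pair responds to this change through the second order Stark effect [2]. Including $D$-meson loops, Lee and Ko obtained shifts of $-5$, $-130$ and $-125$ MeV for the $J/\Psi$, $\Psi(3686)$ and $\Psi(3770)$ at normal density [3].

The purpose of this paper is to find a dilepton observable that determines such a shift although the charmonium leaves the nucleus within a few fm/$c$.

Antiproton beams, as planned for PANDA, create comparatively slow charmonia inside a cold nucleus. Wolf, Balassa, Kovács, Zétényi and Lee [4] studied these reactions with off-shell transport, following an earlier calculation without mass shifts [5]. They found a second $\Psi(3686)$ peak, about twice as high as the adjacent valley, and proposed to read the shift from its position. That method needs good mass resolution and gives no signal for the small $J/\Psi$ shift. The same authors later proposed the excitation function as an alternative, again computed by transport [6].

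Off-shell transport rests on a gradient expansion [7], which omits the interference between decays inside and outside the nucleus. This interference is known. Boreskov *et al.* derived the two-component eikonal amplitude for coherent resonance production [8], and Schenke and Greiner found large memory effects for light vector mesons in a fireball [9]. Transparency ratios are the standard measure of absorption [10], and the use of moments for a frequency-modulated line goes back to Anderson and Kubo [11]. We build on these ideas. To our knowledge, the sum rule (5), the finite-window bound (8) and the monotonicity result (12) are new.

*Propagation model.—* Let $m$ and $\Gamma_0$ be the vacuum mass and width of a charmonium state, and let $n=\rho/\rho_0$ with $\rho_0=0.16\ \mathrm{fm}^{-3}$. We take the self-energy of Ref. [4],

$$\Sigma=2mUn-im\Gamma_0,\qquad U=\Delta-\tfrac i2\Gamma,\qquad \Gamma=u\sigma\rho_0 . \tag{1}$$

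Here $\Delta$ is the shift at normal density, $\sigma$ is the absorption cross section and $u=|\mathbf p|/m$. We treat $U$ as constant within a momentum bin. As in Ref. [4], the states do not mix, spin dependence is ignored, and the dileptonic width $\Gamma_{\ell\ell}$ is constant.

For a dilepton of invariant mass $M$ define $\omega=(M^2-m^2)/2m\simeq M-m$. The field created by a source $j$ obeys

$$\left(\hat\omega+\tfrac i2\Gamma_0-Un\right)\Phi=j,\qquad \hat\omega=-\frac{\Box+m^2}{2m}. \tag{2}$$

The dilepton yield is $dN=\Gamma_{\ell\ell}|\tilde\Phi(q)|^2d^4q/(2\pi)^4$. Scalar products $(\cdot,\cdot)$ denote space-time integrals, averaged over events. With $\Pi=(j,\Phi)$, the number of charmonia created is $N_0=-2\,\mathrm{Im}\,\Pi$. We define the line shape $f$ and the transparency $T$ by

$$\frac{dN}{d\omega}=N_0\Gamma_{\ell\ell}\frac{f(\omega)}{2\pi},\qquad T=\Gamma_0\int\frac{d\omega}{2\pi}f(\omega). \tag{3}$$

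Thus $T$ is the dilepton yield divided by the yield that the same $N_0$ charmonia would give in vacuum.

For explicit line shapes we use the eikonal limit $|\omega|,|U|\ll m$. The operator $\hat\omega$ then becomes $i\,d/d\tau$, with $\tau$ the proper time on a straight path. We call the production *prompt* if the source is pointlike in $\tau$, so that its mass spectrum is flat. In that case

$$f=\langle|A|^2\rangle,\qquad A(\omega)=\int_0^\infty d\tau\,e^{i\omega\tau}\psi(\tau),\qquad \psi=e^{-\Gamma_0\tau/2-iUx(\tau)}, \tag{4}$$

where $x(\tau)=\int_0^\tau n\,d\tau'$. This is the propagator of Ref. [8]. Since the reaction is inclusive, the average $\langle\cdot\rangle$ over production points is incoherent.

*Results.—* Let $\bar\omega$ be the centroid of the spectrum. Our first result is the sum rule

$$\boxed{\ \frac{T\,\bar\omega}{\Gamma_0}=\frac{\Delta}{\Gamma}\,(1-T)+\eta,\qquad \eta=\frac{\mathrm{Re}\,\Pi}{N_0}.\ } \tag{5}$$

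It holds for any $\Gamma_0>0$, any square-integrable source and any bounded density, which may depend on time and fluctuate between events. No eikonal approximation is needed.

To prove it, take the scalar product of Eq. (2) with $\Phi$. Since $\hat\omega$ and $n$ are Hermitian, the real and imaginary parts are

$$(\Phi,\hat\omega\Phi)=\Delta\,(\Phi,n\Phi)+\mathrm{Re}\,\Pi,\qquad \Gamma_0(\Phi,\Phi)+\Gamma(\Phi,n\Phi)=N_0 .$$

By Parseval's theorem, $(\Phi,\Phi)=N_0T/\Gamma_0$ and $(\Phi,\hat\omega\Phi)=\bar\omega\,(\Phi,\Phi)$. Eliminating $(\Phi,n\Phi)$ gives Eq. (5). The geometry drops out because the same density integral controls the displacement of the line and the loss of flux.

The term $\eta$ accounts for the finite mass range of the source. Consider a Gaussian production spectrum with center $\omega_c$ and rms width $W$, and put $g_W(t)=We^{-W^2t^2/2}/\sqrt{2\pi}$. If the production rate varies little over a time $1/W$, the eikonal solution gives

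$$\Pi\propto-i\int_0^\infty dt\,g_W(t)\,e^{i\omega_ct}\langle\psi(t)\rangle .$$

Expanding the last two factors at small $t$ yields

$$\eta=\frac{\omega_c-\bar n\Delta}{\sqrt{2\pi}\,W}+O(W^{-2}), \tag{6}$$

where $\bar n$ is the mean of $n$ at the production point. For prompt production $\eta$ therefore vanishes, and

$$\frac\Delta\Gamma=\frac{T}{1-T}\,\frac{\bar\omega}{\Gamma_0}, \tag{7}$$

with the centroid taken between symmetric limits. The width $\Gamma$ follows from $T$ and the nuclear density by the usual transparency analysis [10]. Equation (7) then fixes both the sign and the size of $\Delta$.

Table I gives two examples. For the $\Psi(3686)$ the first term on the right of Eq. (5) is $-1.9$. For comparison, Eq. (6) gives $\eta\approx0.2$ for $\omega_c=0$, $\bar n=0.9$ and $W=0.2$ GeV, which is roughly the spread caused by Fermi motion.

**Table I.** Centroid shifts from Eq. (7) at representative momenta. The values of $\Delta$ and $\sigma$ are those of Ref. [4]. The transparency refers to the central $\bar p+\mathrm{Au}$ geometry specified below.

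| State | $\Delta$ (MeV) | $\sigma$ (mb) | $\Gamma_0$ (MeV) | $u$ | $\Gamma$ (MeV) | $T$ | $\bar\omega$ (MeV) |
|---|---|---|---|---|---|---|---|
| $J/\Psi$ | $-5$ | 4.18 | 0.093 | 2.0 | 26 | 0.57 | $-0.013$ |
| $\Psi(3686)$ | $-130$ | 7.6 | 0.29 | 1.8 | 43 | 0.37 | $-1.5$ |

A measurement covers a limited mass range, so we next consider the windowed moment

$$I_\Omega=\int\frac{d\omega}{2\pi}\,\omega\,e^{-\omega^2/2\Omega^2}f(\omega).$$

It equals $T/\Gamma_0$ times the event average of $\omega e^{-\omega^2/2\Omega^2}$. From here on we use Eq. (4) with $0\le n\le1$. We also take $\Gamma_0\to0$, because both states in Table I live far longer than the crossing time. Then $T=\langle e^{-\Gamma X}\rangle$ with $X=x(\infty)$.

For every density profile, every distribution of production points and every $\Omega$,

$$\boxed{\ I_\Omega=\frac\Delta\Gamma\,D_\Omega\,(1-r),\qquad 0\le r\le\frac{|U|^2}{2\Omega^2}.\ } \tag{8}$$

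The coefficient $D_\Omega$ is independent of $\Delta$ and follows from the same absorption calculation as $T$:

$$D_\Omega=\int_0^\infty dt\,P(t)D(t),\qquad D(t)=\frac1t\int_0^td\tau\,\langle e^{-\Gamma x(\tau)}\rangle-T. \tag{9}$$

Here $P(t)=2\Omega^2t^2g_\Omega(t)$ is a probability density on $t>0$, with mean $\sqrt{8/\pi}/\Omega$ and second moment $3/\Omega^2$. Since $0\le x(\tau)\le\tau$, we have $1-T-\sqrt{2/\pi}\,\Gamma/\Omega\le D_\Omega\le1-T$ in any geometry.

To derive Eq. (8), insert Eq. (4) in $I_\Omega$. The Fourier transform of the weight is $i\Omega^2tg_\Omega(t)$, so

$$I_\Omega=\int_0^\infty\! dt\,\frac{P(t)}t\int_0^\infty\! d\tau\,\big\langle|\psi(\tau)\psi(\tau+t)|\sin\Delta\xi\big\rangle, \tag{10}$$

where $\xi=x(\tau+t)-x(\tau)\le t$. The quantity being averaged can be written as

$$\frac\Delta\Gamma\left[e^{-\Gamma x(\tau)}-e^{-\Gamma x(\tau+t)}\right]\mathcal R,\qquad \mathcal R=\frac{\sin\Delta\xi}{\Delta\xi}\,\frac{\Gamma\xi/2}{\sinh(\Gamma\xi/2)}. \tag{11}$$

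The square bracket is nonnegative, and its averaged $\tau$ integral telescopes to $tD(t)$. Both $\sin y/y$ and $y/\sinh y$ lie between $1-y^2/6$ and $1$, and the latter is positive. Hence $0\le1-\mathcal R\le|U|^2t^2/6$, which gives

$$0\le rD_\Omega\le\frac{|U|^2}6\int_0^\infty dt\,P\,t^2D\le\frac{|U|^2}{6}\,\frac3{\Omega^2}\,D_\Omega .$$

The last step is Chebyshev's integral inequality, which applies because $t^2$ increases while $D(t)$ does not. This proves Eq. (8). The limit $\Omega\to\infty$ reproduces Eq. (7).

With the values of Table I, $r$ is at most 10% for the $\Psi(3686)$ at $\Omega=300$ MeV, and at most 1% for the $J/\Psi$ at $\Omega=100$ MeV. Since $|\mathcal R|\le1$, even an arbitrarily narrow window gives the lower bound $|\Delta|\ge\Gamma|I_\Omega|/D_\Omega$. These statements assume a production spectrum that is flat across the window. Otherwise Eq. (5) should be used.

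A Gaussian detector resolution $\sigma_M$ is included exactly. Applying the weight of width $\Omega_0$ to the smeared spectrum gives $(\Omega_0/\Omega)^3I_\Omega$ with $\Omega^2=\Omega_0^2+\sigma_M^2$, as follows by convolving the two Gaussians. No structure in the line has to be resolved.

A smooth coherent background can also be bounded. A constant amplitude $A_b$ added to $A$ changes $I_\Omega$ by $\mathrm{Re}\,\langle iA_b^*\int dt\,P\psi/t\rangle$. Since $|\psi(t)-1|\le|U|t$, this differs from its vacuum value by at most $|A_b||U|$.

We now turn to the second peak of the $\Psi(3686)$. Following Ref. [4], we take a nuclear radius of 6.6 fm, impact parameters below 4.5 fm and an antiproton–nucleon cross section of 20 mb. The charmonium moves along the beam. The chord lengths $c$ then run from 9.66 to 13.2 fm with weight $c\,dc$.

We allow for a diffuse surface. At both ends of each chord, $n$ falls linearly from 1 to 0 over any length $w\le4$ fm, with $\int n\,dz=c$. The sharp surface is the case $w=0$.

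It is convenient to multiply all times by $u$, so that $\tau$, $t$, $x$, $\xi$ and $X$ become laboratory lengths, and to define

$$s=-\frac\omega u,\qquad k=-\frac\Delta u,\qquad \mu=\frac{\sigma\rho_0}2=0.0608\ \mathrm{fm}^{-1},\qquad k+i\mu=Ke^{i\delta}.$$

Production is proportional to the density times the antiproton flux. The remaining column $X\in[0,c]$ therefore has weight $\beta e^{-\beta(c-X)}dX/Z$. Here $\beta=0.32\ \mathrm{fm}^{-1}$, and $Z=0.974$ is the chord average of $1-e^{-\beta c}$. In this setting,

$$\boxed{\ \frac{df}{d\omega}>0\quad\text{for all }\Delta\le\omega<0,\quad\text{if }\ 0.20\le k\le0.39\ \mathrm{fm}^{-1}.\ } \tag{12}$$

The spectrum rises monotonically from the in-medium mass to the vacuum peak. In particular, it has no maximum near $0.9\Delta$, where Ref. [4] finds one.

For $\Delta=-130$ MeV the condition on $k$ covers momenta from 6.23 to 12.1 GeV/$c$, and hence any mixture of them. This includes the range of about 6.4–11 GeV/$c$ populated by $\bar pN\to\Psi(3686)\pi$ on a nucleon at rest at beam kinetic energies of 6–10 GeV.

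The proof starts from an exact representation of $f$. Put $\chi=e^{-is\tau}\psi$, $a=\int_0^\tau\chi\,d\tau'$ and $B=\chi+isa$. Then $B(0)=1$ and $B'=(ik-\mu)n\chi$, while $B=isA$ beyond the nucleus. Consequently

$$\frac{d|B|^2}{d\tau}=-2\mu n|\chi|^2+2sn\,\mathrm{Re}\left[(k+i\mu)a^*\chi\right].$$

On integrating and averaging, the first term gives $T-1$. We obtain

$$f=\frac T{s^2}+\frac{2K}s\int d\nu\,\cos\theta,\qquad \theta=k\xi+\delta-st. \tag{13}$$

The positive measure $d\nu=\langle n(\tau)e^{-\mu(x+x')}d\tau\,d\tau'\rangle$ runs over $0<\tau'<\tau$. We have written $x'=x(\tau')$, $t=\tau-\tau'$ and $\xi=x-x'$. Statement (12) is equivalent to the positivity, for $0<s\le k$, of

$$Q\equiv-\frac{s^2}{2K}\frac{df}{ds}=\frac T{Ks}+\int d\nu\,(\cos\theta-st\sin\theta). \tag{14}$$

All numbers below are in powers of fm. Write $t=\xi+\epsilon$, where $\epsilon=\int_{\tau'}^\tau(1-n)\,d\tau''\le w$. Then $\theta\ge-sw>-2$. For such $\theta$,

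$$\cos\theta\ge0.93-0.4\,\theta^2,\qquad \sin\theta\le0.46+0.4\,\theta .$$

Indeed, $\cos\theta+0.4\theta^2$ has its minimum $0.937$ at $|\theta|=1.131$, and $\sin\theta-0.4\theta$ has its maximum $0.453$ at $\theta=1.159$. The integrand of Eq. (14) is therefore at least $0.93-0.4(k\xi+\delta)\theta-0.46\,st$.

Now use $\theta\le(k-s)\xi+\delta$, together with $k\delta\le\mu$, $0.154\le\delta\le0.296$ and $k(k-s)\le0.39(0.39-s)$. This gives

$$\begin{aligned}\cos\theta-st\sin\theta&\ge\lambda(\xi)-0.46\,s\epsilon,\\ \lambda(\xi)&=0.89-(0.049+0.40s)\,\xi-0.156\,(0.39-s)\,\xi^2 .\end{aligned}\tag{15}$$

We split $d\nu=d\nu_0+d\nu_1$ according to $d\tau'=dx'+(1-n)\,d\tau'$. Three contributions to the integral of Eq. (15) have to be bounded.

(i) The bulk term $\int d\nu_0\,\lambda$ does not depend on $w$. It involves only the moments $H_l=\int d\nu_0\,\xi^l$. Integrating over $x'$ and $X$ on one chord, before division by $Z$, gives

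$$H_l(c)=\int_0^cd\xi\,\xi^le^{-\mu\xi}h(c-\xi),\qquad T(c)=h'(c),$$

$$h(y)=\frac1{2\mu}\left[1-\frac{\beta e^{-2\mu y}-2\mu e^{-\beta y}}{\beta-2\mu}\right].$$

These elementary integrals are listed in Table II. They give $T/K\ge0.93$ and $\int d\nu_0\,\lambda\ge-6.2+29.3s$.

**Table II.** Transparency and moments for the $\Psi(3686)$. The last column is the average with weight $c\,dc$, taken by Simpson's rule and divided by $Z$.

| | $c=9.66$ | $c=11.43$ | $c=13.2$ | Average |
|---|---|---|---|---|
| $T$ | 0.4251 | 0.3602 | 0.3004 | 0.368 |
| $H_0$ | 16.13 | 22.41 | 29.11 | 23.4 |
| $H_1$ | 42.5 | 70.6 | 106.7 | 75.6 |
| $H_2$ | 175 | 346 | 607 | 382 |

(ii) In $\int d\nu_1\,\lambda$ the point $\tau'$ lies in a surface layer. In the exit layer $\xi\le w/2\le2$, where $\lambda>0$, so that part may be dropped.

In the entrance layer, the probability that production has occurred before depth $z$ is at most $\beta z^2/(2wZ)$. The mean of $\int(1-n)\,d\tau'$ over this layer is thus at most $\beta w^2/(24Z)\le0.22$.

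For fixed $\tau'$ the remaining integral is $e^{-2\mu x'}\int_0^yd\xi\,e^{-\mu\xi}\lambda$, with $y\le13.2$. Because $\lambda$ decreases with $\xi$, the $\xi$ integral is smallest at $y=0$ or $y=13.2$. The moments of $e^{-\mu\xi}$ on $[0,13.2]$ of order 0, 1 and 2 are 9.076, 51.97 and 425.3. They give the lower bound $-20.4+45.5s$, which is negative in our range. Hence $\int d\nu_1\,\lambda\ge0.22\,(-20.4+45.5s)$.

(iii) In $\int d\nu\,\epsilon$ we integrate over the intermediate point $\tau''$ last. Suppose it lies in the exit layer, at distance $z$ from the end. Using $e^{-\mu(x+x')}\le e^{-2\mu x'}$, the $\tau$ integral is at most $z^2/2w$, and the averaged $\tau'$ integral is at most $(1-T)/2\mu+w$.

If instead $\tau''$ lies at depth $z$ in the entrance layer, the $\tau$ integral is at most 9.08. The averaged $\tau'$ integral is at most $\beta z^3/(6wZ)$. Integrating both cases with the weight $1-z/w$ gives

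$$\int d\nu\,\epsilon\le\frac{w^2}{24}\left(\frac{1-T}{2\mu}+w\right)+9.08\,\frac{\beta w^3}{120Z}<8 .$$

This term therefore lowers $Q$ by less than $3.7s$.

Adding the three bounds, we find

$$Q\ge\frac{0.93}s+35.6\,s-10.7\ge2\sqrt{0.93\times35.6}-10.7>0.8 . \tag{16}$$

This proves Eq. (12). Positivity would survive a 1% error in every average of Table II, which is well above the rounding and quadrature errors.

The physical reason is the short crossing time. Even on the longest chord, the in-medium amplitude gains a phase of only $kc\le5.2$ relative to the vacuum one, less than one full oscillation. Equation (12) does not exclude a second peak for slower charmonia or much larger shifts. Equations (5) and (8) hold whether or not one is present.

Finally, we recall how $\Delta$ is related to the condensate. At leading order, its Stark part is proportional to the change of $\langle\alpha_sE^2\rangle$ in the charmonium rest frame [2,3]. Write $E^2=\frac12(E^2-B^2)+\frac12(E^2+B^2)$, with $E$ and $B$ the color fields. The first part is a Lorentz scalar and the second is the gluon energy density, so

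$$\delta\Big\langle\frac{\alpha_s}\pi E^2\Big\rangle=-\frac14\,\delta\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle+\frac{\alpha_s}\pi A_gm_N\rho_0\Big(u^2+\frac34\Big), \tag{17}$$

where $A_g$ is the gluon momentum fraction of the nucleon. At this order, values of $\Delta$ at two momenta separate the condensate from the twist-two term. This last step inherits the uncertainties of the polarizability and of the $D$-meson loops. It also neglects higher operators, which become more important as $u$ grows.

*Summary.—* We have derived an exact relation between the centroid of a charmonium dilepton line, the nuclear transparency and the ratio of the mass shift to the collisional width. It needs neither a transport simulation nor a resolved in-medium peak, and it applies to small shifts as well as large ones. For prompt production it extends to a finite mass window and finite resolution, with a relative error of at most $|U|^2/2\Omega^2$. For prompt eikonal production with the parameters of Ref. [4], we have shown that the $\Psi(3686)$ line has no second peak between its in-medium and vacuum masses.

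These results hold within the optical model (1), which omits formation-time effects and transitions between charmonium states. The expected centroid shift in central $\bar p+\mathrm{Au}$ collisions is about $-1.5$ MeV for the $\Psi(3686)$ and about a hundred times smaller for the $J/\Psi$. Measuring it requires an accurate mass calibration and the subtraction of radiative tails and neighboring states. We have not estimated the event rates needed at PANDA.
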